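\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conclusion}{Conclusion}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lat}{\operatorname{Lat}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\inj}{\mathbin{\check{\otimes}}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[2]{(#1\,|\,#2)}

\begin{document}

\title[An algebra without nest representations]
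{A Simple Operator Algebra without Nest Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nest representation, irreducible representation,
n-primitive ideal, operator algebra, invariant subspace.}
\subjclass[2020]{47L55, 47L30, 46H15, 47A15}

\begin{abstract}
We construct a simple unital operator algebra $A$, generated by two
elements, such that $\lat \pi(A)$ fails to be totally ordered for every
non-zero continuous representation $\pi$ of $A$ on a Hilbert space.
In particular, $A$ has no topologically irreducible representation on
Hilbert space, and a maximal ideal in an operator algebra need not be
n-primitive.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Every non-zero C$^*$-algebra can be made to act irreducibly on a Hilbert
space \cite{segal}, and the kernels of these actions are exactly the
primitive ideals of ring theory \cite[2.9.7]{dixmier}. A unital
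non-self-adjoint operator algebra also has simple modules, and it also
acts on Hilbert space. But its simple modules are merely Banach spaces,
while its Hilbert space representations may have many invariant
subspaces. Whether irreducibility and Hilbert space can always be had
together is a first question in the representation theory of such
algebras.

Lamoureux \cite{l93,l96,l97} proposed to base that theory on a wider class
than the irreducible representations. A continuous homomorphism
$\pi\colon A\to\BB(\HH)$ is a \textit{nest representation} when the closed
invariant subspaces of $\pi(A)$ form a chain, and its kernel is then
called \textit{n-primitive}. The n-primitive ideals were to take over the
work done by the primitive ideal space of a C$^*$-algebra. Their
lattice theoretic counterparts are the \textit{meet irreducible} ideals,
those which are not the intersection of two strictly larger ideals.

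The following results support this program.
\begin{enumerate}
\item In a separable C$^*$-algebra, in the disk algebra, and in the
algebra of compact operators in a nest algebra, the n-primitive and the
meet irreducible ideals coincide \cite{l97}.
\item In a strongly maximal triangular AF algebra, meet irreducible ideals
are n-primitive, and every ideal is an intersection of them \cite{dhhls}.
Hopenwasser, Peters and Power \cite{hpp} proved that n-primitive ideals
are meet irreducible under either of two additional hypotheses. Davidson,
Katsoulis and Peters \cite{dkp} removed the hypotheses.
\item The finite dimensional nest representations of the tensor algebra of
a countable directed graph separate points. When the algebra is
semisimple, the irreducible ones already do so \cite{dk}.
\end{enumerate}
For an arbitrary unital operator algebra, the boundary representations
determine the norm \cite{arveson,dken}. These have no non-trivial
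reducing subspaces, but their invariant subspaces need not form a chain.

Question 1.1 of \cite{dkp} asks whether n-primitive and meet irreducible
ideals can ever differ. A radical can cause them to differ for elementary
reasons: the zero ideal of $T_2\otimes T_2$ is meet irreducible and is not
n-primitive. Examples of this kind do not touch the premise of the
program, which is that n-primitive ideals exist and include the primitive
ideals. The purpose of this paper is to show that the premise is false.
\textit{There is a simple unital operator algebra with no non-zero nest
representation at all} (Theorem~\ref{t:main}). No complete boundedness or
separability is required of the representations. We know of no earlier
example of a unital operator algebra without an irreducible representation
on Hilbert space, or of a primitive ideal which is not n-primitive.

The recent counterexamples to the transitive algebra problem \cite{openai}
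and to the invariant subspace problem \cite{isp,badea} produce
irreducible representations where none were expected. Our result goes in
the opposite direction and does not use those constructions.

In section~\ref{s:limit} we construct the algebra as a completion of an
increasing union of full matrix algebras. A criterion of Varopoulos
\cite{var75} shows that it is an operator algebra. In
section~\ref{s:reps} we find incomparable invariant subspaces in each of
its representations by the method of Scott Brown \cite{brown}, in the form
developed by Bercovici, Foia\c{s} and Pearcy \cite{bfp}.
Section~\ref{s:reps} depends on section~\ref{s:limit} only through the
statements of Theorems~\ref{t:known} and~\ref{t:constr}.

\subsection{Notation}\label{ss:not}
An \textit{operator algebra} is a norm closed subalgebra of some
$\BB(\HH)$, and a \textit{representation} is a continuous homomorphism
into some $\BB(\HH)$. Unital representations are understood to act on
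non-zero spaces. We allow the norm of a Banach algebra to be
submultiplicative only up to a constant. The injective tensor product is
written $X\inj Y$. For finite dimensional $X$ and $Y$, the unit ball of
its dual is the convex hull of the functionals $f\otimes g$ with
$\|f\|,\|g\|\le1$.

A \textit{form} is a multilinear map
$\beta\colon X_1\times\dots\times X_r\to\BB(\HH_r,\HH_0)$, where the $X_i$
are normed spaces and $\HH_0,\HH_r$ are Hilbert spaces. It is
\textit{scalar} if $\HH_0=\HH_r=\C$. Let $\gamma(\beta)$ be the infimum of
$\prod\|R_i\|$ over all factorizations
\[
\beta(x_1,\dots,x_r)=R_1(x_1)\cdots R_r(x_r)
\]
with Hilbert spaces $\HH_i$ and linear maps
$R_i\colon X_i\to\BB(\HH_i,\HH_{i-1})$. When $r=0$, a form is an operator
and $\gamma$ is its norm. Variables are always taken in the order in which
they are written. We use three standard rules.
\begin{enumerate}
\item[($\gamma1$)] $\gamma$ dominates the usual norm and is countably
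subadditive. Composing a variable with a linear map multiplies $\gamma$ by
at most the norm of that map.
\item[($\gamma2$)] $\gamma(\beta\beta')\le\gamma(\beta)\gamma(\beta')$ when
the variables of $\beta'$ follow those of $\beta$. If $\beta'$ is scalar,
its variables may instead be inserted, as a consecutive group, anywhere
among those of $\beta$.
\item[($\gamma3$)] Suppose that $\beta$ takes values in $\BB(\C,\HH)$ and
has last variable $x\in X$, and that $\beta'$ takes values in
$\BB(\HH',\C)$ and has first variable $y\in Y$. The inequality in
($\gamma2$) persists when $x\otimes y$ is replaced by a single variable
in $X\inj Y$.
\end{enumerate}
Subadditivity is proved by taking direct sums of factorizations, and
insertion by tensoring a factorization of $\beta'$ with an identity
operator. Rule ($\gamma3$) holds because the injective norm on a tensor
product of columns with rows is the operator norm.

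\section{A Limit of Matrix Algebras}\label{s:limit}

The algebra of this section combines two competing properties. As a Banach
space it is a quotient of a $c_0$-sum of finite dimensional spaces. On the
other hand, none of its elements can be made small in a representation.
To obtain the second property we adjoin, at each step, elements $s_i$ and
$t_j$ associated with two mutually unbiased orthonormal bases of $\C^n$.
Each product $t_jas_i$ is small, and this leaves room for the first
property. Yet these products together control $a$ in any Hilbert space
representation, because a Hilbert--Schmidt sum is independent of the
basis. This is the feature of Hilbert space which underlies Kwapie\'n's
characterization \cite{kwapien}.

We need two known results. The first is from \cite{var75}; for the second,
see \cite[Proposition 2.3.4]{blm}.

\begin{theorem}\label{t:known}
\leavevmode
\begin{enumerate}
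\item Let $V$ be a Banach algebra. Suppose there is a constant $K$ such
that, for all $r\ge1$ and all $\psi$ in the unit ball of $V^*$, the form
$\psi(a_1\cdots a_r)$ on $V\times\dots\times V$ has $\gamma\le K^r$. Then
$V$ is isomorphic to an operator algebra.
\item The quotient of an operator algebra by a closed two-sided ideal is
isomorphic to an operator algebra.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:constr}
There exist a unital Banach algebra $A$ isomorphic to an operator algebra,
a $c_0$-sum $B=N_0\oplus N_1\oplus\cdots$ of finite dimensional spaces, a
quotient map $Q\colon B\to A$, and finite sets
$\cS_m,\cT_m\subseteq Q(N_m)$, $m\ge1$, of elements of norm at most $32$,
with the following properties. Write $B_m=N_0\oplus\dots\oplus N_m$ and
$A_m=Q(B_m)$, and let $B_{>m}$ be the $c_0$-sum of the remaining summands.
\begin{enumerate}
\item The $A_m$ form a strictly increasing sequence of subalgebras
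containing $1$, each isomorphic to a full matrix algebra.
\item There is a constant $C$ such that
$\|t\,Q(b)\,s\|\le C2^{-m}\|b\|$ for all $m$, $b\in B_{>m}$,
$s\in\cS_{m+1}$ and $t\in\cT_{m+2}$.
\item If $\pi$ is a unital representation of $A$ and $a,b\in A_m$, then
\[
\|ba\|\le 288\,\max_{t\in\cT_{m+1}}\|\pi(tb)\|\,
\max_{s\in\cS_{m+1}}\|\pi(as)\|.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The spaces $B_m$ will be algebras, constructed by induction. A sequence of
facts will show that they satisfy Varopoulos's condition with a constant
independent of $m$.

We use polynomial weights, a familiar device for convolution algebras
(compare \cite{var72}). Put $w_0=1$, $w_d=1/(32d^2)$ for $d\ge1$, and
$u_d=2w_d$. For integers $j,d,k\ge0$ let
\[
\Omega(j,d,k)=\sum_{p\ge0}\ \sum_{j\le c_1<\dots<c_p\le j+d}
u_{c_1}u_{c_2-c_1}\cdots u_{j+d+k-c_p},
\]
where the term with $p=0$ is $u_{j+d+k}$. This is symmetric in $j$ and $k$.

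\begin{fact}\label{f:weights}
$\Omega(j,d+1,k)=\Omega(j,d,k+1)+2w_k\Omega(j,d,1)$, and
$\Omega(j,d,k)\le36w_d$.
\end{fact}

\begin{proof}
For the identity, sort the terms according to whether $j+d+1$ is one of
the $c_i$. For $D\ge1$,
\[
\sum_{a=1}^{D-1}\frac1{a^2(D-a)^2}
\le\frac2{D^2}\sum_{a=1}^{D-1}\Bigl(\frac1{a^2}+\frac1{(D-a)^2}\Bigr)
\le\frac8{D^2},
\]
so $\sum_{a=1}^{D-1}u_au_{D-a}\le u_D/2$. By induction, the sum of
$u_{a_1}\cdots u_{a_p}$ over all ordered partitions of $D$ into positive
parts is at most $2u_D$. Hence
$\Omega(0,D,0)\le(1+u_0)^2\,2u_D=36w_D$. Also $\Omega(0,0,0)=6$. Finally,
$\Omega(j,d,k)\le\Omega(0,j+d+k,0)$ and the weights decrease.
\end{proof}

A \textit{stage} consists of the following data.
\begin{itemize}
\item A finite dimensional unital algebra $B$, written as a vector space
direct sum of \textit{blocks}. Each block $U$ has a norm $|\cdot|$ and a
degree $d(U)\ge0$. The only block of degree $0$ is $\C1$, with $|1|=1$,
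and the other blocks span an ideal.
\item Finite dimensional normed spaces $E$ and $F$, a non-degenerate
bilinear pairing $\pr yx$ of $y\in F$ with $x\in E$, and unit vectors
$x_0\in E$, $y_0\in F$ with $\pr{y_0}{x_0}=1$. The norm of $F$ is
\textit{not} assumed to be dual to that of $E$.
\item A surjective unital homomorphism $q\colon B\to\End(E)$. We write
$ax$ for $q(a)x$ and define $ya$ by $\pr{ya}x=\pr y{ax}$.
\end{itemize}
(Until we pass to the limit, the letter $B$ refers to a single stage.)
Put $w(U)=w_{d(U)}$ and norm $B$ by $\|a\|=\max_U|a_U|/w(U)$, where $a_U$
is the component of $a$ in $U$. The dual norm is
$\|\psi\|=\sum_Uw(U)|\psi_U|$, where $\psi_U$ is the restriction of $\psi$
to $U$. Functionals on a block are extended by zero to the other blocks.

A \textit{string} is a sequence $(U_1,\dots,U_r)$, $r\ge0$, of blocks of
positive degree. An expression such as $\pr y{a_1\cdots a_rx}$ defines one
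form for each string, with $a_i$ ranging over $(U_i,|\cdot|)$ and $x,y$
ranging over $E,F$. The \textit{mass} of the expression is the sum, over
all strings, of $w(U_1)\cdots w(U_r)$ times $\gamma$ of that form. We also
speak of the mass over a specified set of strings.

For $\psi\in B^*$ and $j,k\ge0$ we need a variant with shifted weights at
the ends:
\[
\Gamma_{j,k}(\psi)=\sum w_{j+d_1}w_{d_2}\cdots w_{d_{r-1}}w_{d_r+k}\;
\gamma\bigl(\psi(a_1\cdots a_r)\bigr).
\]
Here the sum is over sequences of $r\ge1$ blocks $U_i$, of degrees $d_i$,
in which $d_2,\dots,d_{r-1}$ are positive; $d_1$ and $d_r$ may be zero.
When $r=1$ the weight is $w_{j+d_1+k}$. Each $\Gamma_{j,k}$ is subadditive
and homogeneous.

Call a stage \textit{$\delta$-good} if it satisfies three conditions.
\begin{enumerate}
\item[(I)] If $U$ is a block, $\psi\in U^*$ and $|\psi|\le1$, then
$\Gamma_{j,k}(\psi)\le\Omega(j,d(U),k)$ for all $j,k$.
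\item[(II)] For $f$ in the unit ball of $E^*$, the mass of
$f(a_1\cdots a_rx)$ over non-empty strings is at most $\delta$, even when
the factor $w(U_1)$ is omitted. For $g$ in the unit ball of $F^*$, the
same holds for $g(ya_1\cdots a_r)$ with $w(U_r)$ omitted.
\item[(III)] The mass of $\pr y{a_1\cdots a_rx}$ is at most $1+\delta$.
\end{enumerate}
The stage $B=E=F=\C$ is $0$-good, since its functional $\psi(1)=1$ has
$\Gamma_{j,k}(\psi)=w_{j+k}+w_jw_k$. By (I) and Fact~\ref{f:weights}, every
good stage satisfies
\begin{equation}\label{e:36}
\Gamma_{j,k}(\psi)\le36\|\psi\|\qquad(\psi\in B^*).
\end{equation}

Fix a $\delta$-good stage with $\delta\le1/2$. We construct a new stage,
which depends on a number $\tau>0$ and an integer $n$. Put
$\lambda=n^{-1/8}$.

Give $\End(E)$ the quotient norm from $B$. Choose a finite set $\Phi$ of
functionals on $\End(E)$ such that
\begin{equation}\label{e:Phi}
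\|\phi\circ q\|\le\frac1{144}\quad(\phi\in\Phi),\qquad
\max_{\phi\in\Phi}|\phi(a)|\ge\frac{\|a\|}{288}\quad(a\in\End(E)).
\end{equation}
Let $\nu=\dim E$. Give $E^\nu$ and $F^\nu$ the maximum norms, and pair them
by summing over coordinates. There are $\xi_\phi\in E^\nu$ and
$\eta_\phi\in F^\nu$ with $\phi(a)=\pr{\eta_\phi}{a\xi_\phi}$.

Let $(e_i)$ and $(h_j)$ be the standard and the Fourier orthonormal bases
of $\C^n$, so that $|e_i^*h_j|=n^{-1/2}$. Let $L(e)$ and $L(h)$ denote
$\C^n$ with the $\ell^{4/3}$ norm of the coefficients in the indicated
basis. Define the spaces of rows $L(e^*)$ and $L(h^*)$ in the same way. Set
\begin{align*}
X_\phi&=E^\nu\inj L(e),& Y_\phi&=E\inj L(h),&
\wt E&=E\oplus\bigoplus_{\phi\in\Phi}(X_\phi\oplus Y_\phi),\\
X'_\phi&=F^\nu\inj L(h^*),& Y'_\phi&=F\inj L(e^*),&
\wt F&=F\oplus\bigoplus_{\phi\in\Phi}(X'_\phi\oplus Y'_\phi),
\end{align*}
with the maximum norm on the direct sums. Pair $\wt F$ with $\wt E$ summand
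by summand, using the old pairing on $F\times E$ and $\tau$ times the
natural tensor product pairing on the others. Keep $x_0$ and $y_0$ in the
first summands. The algebra $\End(E)$, and hence $B$, acts on every summand
through its factors $E$ or $F$.

Consider the three $B$-bimodules
\[
S=B\otimes F\otimes\ell^2_n,\qquad
T=E\otimes B\otimes\ell^2_n,\qquad
J=\wt E\otimes\wt F .
\]
In each, $B$ acts from the left on the first factor and from the right on
the second. The pairing identifies $J$ with $\End(\wt E)$. Let
$N=S\oplus T\oplus J$. Define a bimodule map $\iota\colon N\to\End(\wt E)$
to be this identification on $J$, and on $S$ and $T$ by
\begin{align*}
\iota(a\otimes y\otimes\alpha)&\colon Y_\phi\to X_\phi,&
x\otimes z&\mapsto\pr yx\,a\xi_\phi\otimes\sum_i\alpha_ie_ie_i^*z,\\
\iota(x\otimes a\otimes\alpha)&\colon X_\phi\to Y_\phi,&
\xi\otimes z&\mapsto\pr{\eta_\phi}{a\xi}\,x\otimes\sum_j\alpha_jh_jh_j^*z .
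\end{align*}
These formulas apply for all $\phi$ at once, and each operator is zero on
the remaining summands. Make $\wt B=B\oplus N$ into an algebra by
\[
(a+v)(a'+v')=aa'+av'+va'+\iota(v)\iota(v'),
\]
with the last term placed in $J$. This product is associative because
$\iota$ is a bimodule map which is the identity on $J$. The space $N$ is an
ideal. The action of $B$ on $\wt E$, together with $\iota$, defines a
surjective unital homomorphism $\wt q\colon\wt B\to\End(\wt E)$, and
$B\cap\ker\wt q=\ker q$.

The blocks of $\wt B$ are the \textit{old} blocks of $B$ and the following
\textit{new} ones. Each old block $U$ gives a block $U\inj F\inj\ell^2_n$
of \textit{type $S$} and a block $E\inj U\inj\ell^2_n$ of
\textit{type $T$}, both of degree $d(U)+1$. The space $J$ is a single block
of degree $1$, whose norm is $\lambda^{-1}$ times that of
$\wt E\inj\wt F$. This completes the definition of the new stage.

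The construction is symmetric under reversing products and exchanging $E$
with $F$, $S$ with $T$, and $e$ with $h$. So every estimate below has a
mirror image. We write $\lesssim$ for an inequality which holds for all
large $n$ up to a constant independent of $n$. The number of blocks and
their weights are independent of $n$.

Fix an inner product on $E$. Let $\wt H$ be the space $\wt E$ with the
resulting Hilbert tensor product and direct sum norm. Expanding in fixed
bases of $E$ and $F$, and using $\|\cdot\|_2\le\|\cdot\|_{4/3}$, we find
$C_1$, independent of $n$ and $\tau$, such that
\begin{equation}\label{e:hilb}
\|x\|_{\wt H}\le C_1\|x\|_{\wt E},\qquad
|\pr yx_1|\le C_1\tau\|y\|_{\wt F}\|x\|_{\wt H}.
\end{equation}
Here $\pr yx_1$ is the pairing with the contribution of $F\times E$
removed. In particular, $|\pr yx|\lesssim\|y\|_{\wt F}\|x\|_{\wt H}$.

One reduction will be used several times. Fix matrix units $c$ for
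$\End(E)$. For a run of consecutive old variables, possibly empty, write
\[
q(a_1\cdots a_p)=\sum_c\psi_c(a_1\cdots a_p)\,c .
\]
By \eqref{e:36}, each scalar expression $\psi_c(a_1\cdots a_p)$ has finite
mass over old strings. By ($\gamma1$) and ($\gamma2$), we may therefore
\textit{replace an old run by a matrix unit} when estimating a mass. Each
replacement costs a constant factor independent of $n$ and $\tau$. The
matrix units act on $\wt E$, $\wt F$ and $\wt H$ with norms bounded
independently of $n$ and $\tau$.

\begin{fact}\label{f:letters}
Let $U$ be a new block and let $f$ be in the unit ball of $\wt E^*$.
\begin{enumerate}
\item[(a)] The norm of $\iota\colon U\to\wt E\inj\wt F$ is $\lesssim1$, and
is $\lambda$ if $U=J$. Up to constants, the same bounds hold for $\iota$ as
a map from $U$ into the operators from $\wt H$ to $\wt E$.
\item[(b)] The form $f(\iota(v)x)$ on $U\times\wt E$ has
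$\gamma\lesssim\lambda^2$ if $U\ne J$, and $\gamma\lesssim\lambda$ if $U=J$.
\end{enumerate}
\end{fact}

\begin{proof}
The second sentence of (a) follows from the first, since a unit vector of
$\wt H$ defines a functional on $\wt F$ of norm $\lesssim1$. For $U=J$, the
first sentence is the definition of the norm, and (b) follows from (a) by
factoring through $\wt H$.

Let $U$ have type $S$; type $T$ is treated in the same way. By expanding in
fixed bases of the old spaces, it suffices to consider one $\phi$ and
$v=a\otimes y\otimes\alpha$, where $a$ and $y$ are fixed and
$\alpha\in\ell^2_n$ varies. Put $f_i=f(a\xi_\phi\otimes e_i)$. For $g$ in
the unit ball of $\wt F^*$, put $g_i=g(y\otimes e_i^*)$. Both $(f_i)$ and
$(g_i)$ have $\ell^4$ norm $\lesssim1$. H\"older's inequality gives
\[
\Bigl|\tau^{-1}\sum_i\alpha_if_ig_i\Bigr|\lesssim\|\alpha\|_2 .
\]
The left side is the contribution of $\phi$ to $(f\otimes g)(\iota(v))$, so
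(a) holds.

For (b), we may also take $x=x'\otimes z\in Y_\phi$, with $x'$ fixed and
$z\in L(h)$. The form is then a fixed multiple of
$\sum_i\alpha_if_i\,e_i^*z$. The change of basis matrix has norm $n^{-1/2}$
from $\ell^1$ to $\ell^\infty$ and norm $1$ on $\ell^2$. By the
Riesz--Thorin theorem, $\|(e_i^*z)_i\|_4\le n^{-1/4}\|z\|_{L(h)}$. Hence
$\|(f_i\,e_i^*z)_i\|_2\lesssim\lambda^2\|z\|_{L(h)}$, which gives the
required factorization through $\ell^2_n$.
\end{proof}

\begin{fact}\label{f:loop}
Regard $\wt q(b_1\cdots b_r)$ as taking values in $\BB(\wt H)$. Its mass
over the strings which do not contain $J$ is at most a constant $C_2$
independent of $n$ and $\tau$. Its mass over the strings which contain $J$
is $\lesssim\lambda$.
\end{fact}

\begin{proof}
Old strings contribute a constant. Consider strings without $J$ which have
$k\ge1$ new blocks. The product vanishes unless the types $S$ and $T$
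alternate. It is a direct sum over $\Phi$, so we may fix $\phi$.

Let $\Theta$ be the form obtained by deleting the factors $\ell^2_n$ and
$\C^n$ from the formulas for $\iota$. Its new variables range over spaces
$U\inj F$ and $E\inj U$. Take a factorization of $\Theta$. At an old
variable replace the factor $R(a)$ by $R(a)\otimes I$. At a new variable
$v$, with coordinates $v_1,\dots,v_n$ along $\ell^2_n$, use
$\sum_iR(v_i)\otimes e_ie_i^*$ or $\sum_jR(v_j)\otimes h_jh_j^*$ according
to type. The result is a factorization of the original form. Since
$|v_i|\le|v|$, no factor has increased in norm. So it suffices to estimate
$\Theta$, which does not involve $n$ or $\tau$.

Split each new variable of $\Theta$ into its two tensor factors, and
attach its weight $w_{d(U)+1}$ to the factor in $U$. This exhibits
$\Theta$ as a product, in the sense of ($\gamma3$), of a column valued
form, $k-1$ scalar forms, and a row valued form. Between a variable of type
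$T$ and the next variable of type $S$, the scalar form is
\[
(\phi\circ q)(a\,a_1\cdots a_p\,a').
\]
Summed with their weights over all choices of blocks, the $\gamma$ norms of
these forms total at most $\Gamma_{1,1}(\phi\circ q)\le1/4$, by
\eqref{e:36} and \eqref{e:Phi}. Between type $S$ and type $T$ the scalar
form is $\pr y{a_1\cdots a_px}$, and the total is at most $2$, by (III).
Each of the two end forms contributes a constant, as we see by replacing
its old run by a matrix unit. The factors $1/4$ and $2$ alternate, so the
sum over $k$ converges. This proves the first assertion.

By Fact~\ref{f:letters} and \eqref{e:hilb}, the map
$\iota\colon J\to\BB(\wt H)$ has norm at most $C_3\lambda$, with $C_3$
independent of $n$. By ($\gamma2$), strings with exactly $l$ occurrences of
$J$ contribute at most $C_2(C_2C_3\lambda)^l$. Now sum over $l\ge1$.
\end{proof}

\begin{fact}\label{f:small}
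Let $f$ be in the unit ball of $\wt E^*$. The mass of $f(b_1\cdots b_rx)$,
$x\in\wt E$, is $\lesssim\lambda^2$ over the strings whose first new block
has type $S$ or $T$. It is $\lesssim\lambda$ over the strings whose first
new block is $J$.
\end{fact}

\begin{proof}
Let $\mu$ be $\lambda^2$ in the first case and $\lambda$ in the second. Let
$v$ be the first new variable, and replace the old runs on either side of
it by matrix units $c$ and $c'$. By Fact~\ref{f:letters}(b),
\[
f(c\,\iota(v)\,c'x)=R(v)Dx,
\]
where $D$ maps $\wt E$ to a Hilbert space $\KK$, $R$ takes values in
$\BB(\KK,\C)$, $\|R\|\le1$, and $\|D\|\lesssim\mu$. This deals with strings
which have only one new block. If $v'=b_l$ is the second new variable, the
form is
\[
R(v)\,\bigl[D\iota(v')\bigr]\,\wt q(b_{l+1}\cdots b_r)\,x .
\]
The map $v'\mapsto D\iota(v')\in\BB(\wt H,\KK)$ has norm $\lesssim\mu$ by
Fact~\ref{f:letters}(a). The remaining factors contribute $\lesssim1$ by
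Fact~\ref{f:loop} and \eqref{e:hilb}.
\end{proof}

\begin{fact}\label{f:J}
If $\psi\in J^*$ and $|\psi|\le1$, then the mass of $\psi(b_1\cdots b_r)$
over the strings with at least two new blocks is $\lesssim\lambda$.
\end{fact}

\begin{proof}
We may assume that $\psi=\lambda^{-1}f\otimes g$, with $f$ and $g$ in the
unit balls of $\wt E^*$ and $\wt F^*$. Let $x_g\in\wt E$ satisfy
$g(y)=\pr y{x_g}$ for all $y$. The products in question lie in $J$, and
\[
\psi(b_1\cdots b_r)=\lambda^{-1}f(b_1\cdots b_rx_g).
\]
Let $v$ be the last new variable, and replace the old run after it by a
matrix unit $c$. By Fact~\ref{f:letters}(a), the map
$v\mapsto\iota(v)cx_g\in\wt E$ has norm $\lesssim1$, and has norm
$\lesssim\lambda$ when $v$ ranges over $J$. Substitute it for $x$ in
Fact~\ref{f:small}.

Strings whose first new block is not $J$ then contribute
$\lesssim\lambda^{-1}\lambda^2$. Strings whose first and last new blocks
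are both $J$ contribute $\lesssim\lambda^{-1}\lambda\lambda$. In the
remaining strings the last new block is not $J$, and the mirror image of
the first case applies.
\end{proof}

\begin{fact}\label{f:I}
For every $\tau$, the new stage satisfies \textup{(I)} when $n$ is large.
\end{fact}

\begin{proof}
A functional on an old block vanishes on the ideal $N$, so its
$\Gamma_{j,k}$ is unchanged. For the new blocks we first note that, for $g$
in the unit ball of $F^*$ or of $\wt F^*$,
\begin{equation}\label{e:end}
\sum w_{d_1}\cdots w_{d_{p-1}}w_{d_p+k}\,
\gamma\bigl(g(ya_1\cdots a_p)\bigr)\le2w_k .
\end{equation}
The sum is over sequences of $p\ge1$ old blocks in which only the last may
have degree $0$. For $F$, condition (II) bounds the terms with $d_p>0$ by
$\delta w_k$ and the terms with $d_p=0$ by $(1+\delta)w_k$. For $\wt F$,
use the following observation.
\begin{enumerate}
\item[($*$)] Every $g$ in the unit ball of $\wt F^*$ is a convex
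combination of functionals $g_0\circ P$, where $g_0$ is in the unit ball of
$F^*$ and $P\colon\wt F\to F$ is a contractive $B$-module map. The same
holds for $\wt E$.
\end{enumerate}
The maps $P$ are coordinate projections followed by slice maps.

Consider the block of type $S$ which comes from an old block $U$ of degree
$d$. We may assume that $\psi=\psi_0\otimes g\otimes\theta$, where
$\psi_0\in U^*$, $g\in F^*$ and $\theta\in(\ell^2_n)^*$ have norm at most
$1$. Then $\psi(b_1\cdots b_r)$ vanishes unless exactly one variable is
new and that variable has type $S$. If it is $b_i=a\otimes y\otimes\alpha$,
the value is
\[
\psi_0(b_1\cdots b_{i-1}a)\,g(yb_{i+1}\cdots b_r)\,\theta(\alpha).
\]
Apply ($\gamma3$), and separate the cases $i=r$ and $i<r$. With
\eqref{e:end}, (I) and Fact~\ref{f:weights}, this gives
\[
\Gamma_{j,k}(\psi)\le\Gamma_{j,k+1}(\psi_0)+2w_k\Gamma_{j,1}(\psi_0)
\le\Omega(j,d+1,k).
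\]
Type $T$ is the mirror image.

Finally, let $\psi=\lambda^{-1}f\otimes g\in J^*$, with $f$ and $g$ of norm
at most $1$. If only one variable is new, it must lie in $J$. By
($\gamma3$), \eqref{e:end} and its mirror image, such terms contribute at
most
\[
w_{j+1+k}+2w_jw_{1+k}+2w_{j+1}w_k+4w_jw_1w_k=\tfrac12\Omega(j,1,k)
\]
to $\Gamma_{j,k}(\psi)$. In a term with at least two new variables we have
$r\ge2$, and the two end weights are at most $w_j$ and $w_k$. Delete any
end variable of degree $0$. Since the weights of the blocks are bounded
below independently of $n$, Fact~\ref{f:J} shows that these terms
contribute $\lesssim\lambda w_jw_k$, uniformly in $j$, $k$ and $\psi$. For
large $n$ this is at most $4w_1w_jw_k\le\frac12\Omega(j,1,k)$.
\end{proof}

\begin{conclusion}\label{c:step}
Given $\eps>0$, one can choose $\tau$ and $n$ so that the new stage is
$(\delta+\eps)$-good, $\|vv'\|\le\eps\|v\|\|v'\|$ for $v,v'\in N$, and each
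$v\in N$ acts on $\wt E$ and $\wt F$ with norm at most $\eps\|v\|$. An
element of $B$ acts on $\wt E$ and $\wt F$ with the same norms as on $E$
and $F$.
\end{conclusion}

\begin{proof}
Choose $\tau$ so that $C_1^2C_2\tau\le\eps/2$. In (III), a product without
$J$ respects the decomposition of $\wt E$ into $E$ and the other summands.
It vanishes on $E$ unless all its factors are old. So $E$ contributes at
most $1+\delta$, and the other summands at most $\eps/2$, by
\eqref{e:hilb} and Fact~\ref{f:loop}. Strings containing $J$ contribute
$\lesssim\lambda$.

In (II), old strings contribute at most $\delta$, by ($*$). The others
contribute $\lesssim\lambda$, by Fact~\ref{f:small}. The case $r=1$ of
Fact~\ref{f:small} bounds the action of $v$ by a constant times
$\lambda\|v\|$, and the case $r=2$ of Fact~\ref{f:J} gives
$\|vv'\|\lesssim\lambda\|v\|\|v'\|$. Now take $n$ large and use
Fact~\ref{f:I}. The last assertion follows from ($*$).
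\end{proof}

Start from $B_0=N_0=\C$ and apply Conclusion~\ref{c:step} repeatedly, with
$\eps_m=2^{-m-1}$ at step $m\ge1$. We obtain $\frac12$-good stages
$(B_m,E_m,F_m,q_m)$ with $B_m=B_{m-1}\oplus N_m$. From now on, $B$ denotes
the completion of $\bigcup B_m$, which is the $c_0$-sum of the $N_m$. The
terms with $r=2$ in \eqref{e:36} give $\|ab\|\le36\|a\|\|b\|$, so $B$ is a
Banach algebra. Each $B_{>m}$ is an ideal.

Let $I$ be the closure of $\bigcup\ker q_m$, let $A=B/I$, and let $Q$ be
the quotient map.

\begin{conclusion}\label{c:opalg}
$A$ is isomorphic to an operator algebra, and property \textup{(1)} holds.
\end{conclusion}

\begin{proof}
Let $V$ be the closed span of the blocks of positive degree, so that $B$ is
the unitization of $V$. Each $\psi\in B^*$ is the sum of its restrictions
$\psi_U$, and $\sum\|\psi_U\|=\|\psi\|$. Each $\psi_U$ factors through one
of the contractive homomorphisms $B\to B_m$. Expanding every variable into
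blocks, we see from \eqref{e:36} that the form $\psi(a_1\cdots a_r)$ on
$V\times\dots\times V$ has
\[
\gamma\le\sum_U\Gamma_{0,0}(\psi_U)\le36\|\psi\|.
\]
By Theorem~\ref{t:known}, $V$ is isomorphic to an operator algebra, and
hence so are $B$ and $A$.

An element $b\in B_m$ acts on $E_m$ with norm at most
$(1+\sum\eps_l)\|b\|\le2\|b\|$. So $\|1-b\|\ge1/2$ for $b\in\ker q_m$, and
$1\notin I$. Therefore $A_m$ is a non-zero quotient of the simple algebra
$\End(E_m)$, and we may identify the two. The dimensions of the $E_m$
increase strictly.
\end{proof}

Let $\alpha^1,\dots,\alpha^n$ be the unit vector basis of $\ell^2_n$. Define
$\cS_m$ and $\cT_m$ to be the images in $A$ of the elements
\[
s_i=1\otimes y_0\otimes\alpha^i\qquad\text{and}\qquad
t_j=x_0\otimes1\otimes\alpha^j
\]
of $N_m$, respectively. These elements have norm $1/w_1=32$.

\begin{fact}
Property \textup{(2)} holds.
\end{fact}

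\begin{proof}
We work in $B$, with $s\in N_{m+1}$ and $t\in N_{m+2}$. Write
$b=b_{m+1}+b_{m+2}+b'+b''$, where $b_l\in N_l$, $b'$ collects the components
in the blocks of type $S$ and the blocks $J$ of $B_{>m+2}$, and $b''$
collects those of type $T$. Each of the four has norm at most $\|b\|$.

On each block occurring in $b'$, right multiplication by $s$ acts through a
single injective tensor factor $F_l$ with $l\ge m+2$. On each block
occurring in $b''$, left multiplication by $t$ acts through a single factor
$E_l$ with $l\ge m+2$. By Conclusion~\ref{c:step}, each of $b_{m+1}s$,
$tb_{m+2}$, $b's$ and $tb''$ has norm at most $32\eps_{m+1}\|b\|$. Hence
$\|tbs\|\le4\cdot36\cdot32^2\eps_{m+1}\|b\|$.
\end{proof}

\begin{fact}
Property \textup{(3)} holds.
\end{fact}

\begin{proof}
Use the notation of the step from $m$ to $m+1$. The representation space is
a non-zero unital module over $A_{m+1}=\End(\wt E)$, so it contains a
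submodule isomorphic to $\wt E$. Transfer its inner product to $\wt E$; all
norms of vectors below refer to this inner product.

The norm of $A$ is dominated on $A_m$ by the quotient norm from $B_m$. So
\eqref{e:Phi} provides $\phi$ with $|\phi(ba)|\ge\|ba\|/288$. In
$X_\phi\oplus Y_\phi$ we have
\[
as_i(x_0\otimes e_i)=a\xi_\phi\otimes e_i,\qquad
t_jb(a\xi_\phi\otimes h_j)=\phi(ba)\,x_0\otimes h_j .
\]
Put $M=\max_j\|\pi(t_jb)\|$ and $M'=\max_i\|\pi(as_i)\|$. For any linear
map $W$ from $\C^n$ to a Hilbert space,
$\sum_i\|We_i\|^2=\sum_j\|Wh_j\|^2$. Therefore
\begin{align*}
|\phi(ba)|^2\sum_j\|x_0\otimes h_j\|^2
&\le M^2\sum_j\|a\xi_\phi\otimes h_j\|^2
=M^2\sum_i\|a\xi_\phi\otimes e_i\|^2\\
&\le(MM')^2\sum_i\|x_0\otimes e_i\|^2 .
\end{align*}
The first and last sums are equal and non-zero, so $|\phi(ba)|\le MM'$.
\end{proof}

All the assertions of Theorem~\ref{t:constr} are now established.
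\end{proof}

\section{Representations and Invariant Subspaces}\label{s:reps}

Throughout this section $A$ is the algebra of Theorem~\ref{t:constr}. We
show that, in each unital representation, any finite array of functionals
on $A$ can be realized by vectors (Proposition~\ref{p:solve}). This is the
analogue of the property $(\mathbb A_n)$ of \cite{bfp}, and it is obtained
by the iteration used there. For a single operator, the estimates needed
for that iteration come from spectral hypotheses. Here they come from the
structure of $A$, and so they hold in every representation.

If $\pi$ is a non-zero representation of a unital algebra, its restriction
to the range of the idempotent $\pi(1)$ is a unital representation with the
same kernel. In particular, every non-zero unital algebra which is
isomorphic to an operator algebra has a unital representation.

\begin{notation}
Given a representation $\pi\colon A\to\BB(\HH)$ and $x,y\in\HH$, define
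$\omega_{x,y}\in A^*$ by $\omega_{x,y}(a)=\langle\pi(a)x,y\rangle$. The
essential norm of an operator is written $\|\cdot\|_e$.
\end{notation}

\begin{lemma}\label{l:below}
Let $K=288\cdot32^2$. Every unital representation $\pi$ of $A$ satisfies
$\|a\|\le K\|\pi\|^2\|\pi(a)\|_e$ for all $a\in A$. The algebra $A$ is
simple.
\end{lemma}

\begin{proof}
Theorem~\ref{t:constr}(3), with $b=1$, gives
$\|a\|\le K\|\pi\|^2\|\pi(a)\|$ on $\bigcup A_m$, and hence on $A$. Since
$A$ is infinite dimensional, so is $\HH$. Compose $\pi$ with the quotient
map onto the Calkin algebra and a faithful unital $*$-representation of
that algebra. The result is a unital representation of norm at most
$\|\pi\|$, and the same inequality applies to it.

A proper two-sided ideal of $A$ has proper closure. By
Theorem~\ref{t:known}(2), it lies in the kernel of a unital representation,
so it is zero.
\end{proof}

\begin{lemma}\label{l:tas}
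There is $c>0$ such that, for each $m$ and each $a\in A_m$, one can find
$s\in\cS_{m+1}$ and $t\in\cT_{m+2}$ with $\|tas\|\ge c\|a\|$.
\end{lemma}

\begin{proof}
Fix a unital representation $\pi_0$ and put $K_0=288\cdot32\|\pi_0\|^2$.
Theorem~\ref{t:constr}(3), applied to the product $1\cdot a$, gives $s$
with $\|a\|\le K_0\|as\|$. Applied in $A_{m+1}$ to the product
$(as)\cdot1$, it gives $t$ with $\|as\|\le K_0\|tas\|$.
\end{proof}

\begin{lemma}\label{l:vanish}
Let $\pi$ be a representation of $A$, let $z\in\HH$, and suppose that
$x_n\to0$ weakly in $\HH$. Then $\|\omega_{z,x_n}\|\to0$ and
$\|\omega_{x_n,z}\|\to0$.
\end{lemma}

\begin{proof}
Let $W$ be a bounded linear or conjugate linear map from $B$ to a Hilbert
space. We claim that the norm of $W$ on $B_{>m}$ tends to $0$. Otherwise
there are $\eps>0$ and disjointly supported $b_1,b_2,\dots$ in the unit
ball of $B$ with $\|Wb_l\|\ge\eps$. Every sum $\sum_{l\le k}\pm b_l$ lies
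in the unit ball, and averaging over signs gives $k\eps^2\le\|W\|^2$ for
all $k$, which is absurd.

So $W$ is compact. It follows that the sets $\{\pi(a)z:\|a\|\le1\}$ and
$\{\pi(a)^*z:\|a\|\le1\}$ are relatively compact. A weakly null sequence
tends to zero uniformly on such sets.
\end{proof}

\begin{lemma}\label{l:approx}
For each unital representation $\pi$ there is a constant $C_\pi$ with the
following property. Given $L\in A^*$, a finite set $Z\subseteq\HH$ and
$\eps>0$, there are $x,y\in\HH$ of norm at most $C_\pi\|L\|^{1/2}$ such
that
\[
\|L-\omega_{x,y}\|<\eps,\qquad
\|\omega_{x,z}\|<\eps,\qquad\|\omega_{z,y}\|<\eps\qquad(z\in Z).
\]
\end{lemma}

\begin{proof}
For each $m$, consider the sequences of pairs
\[
x_n=\pi(s)x'_n,\qquad y_n=\pi(t)^*y'_n,
\]
where $s\in\cS_{m+1}$, $t\in\cT_{m+2}$, and $(x'_n)$, $(y'_n)$ are
orthonormal sequences. Both $(x_n)$ and $(y_n)$ are weakly null and bounded
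by $32\|\pi\|$. By Theorem~\ref{t:constr}(2),
\begin{equation}\label{e:tail}
|\omega_{x_n,y_n}(Qb)|\le C2^{-m}\|\pi\|\,\|b\|\qquad(b\in B_{>m}).
\end{equation}
Let $\Lambda_m$ be the set of all limits, in the finite dimensional space
$A_m^*$, of restrictions of such sequences $\omega_{x_n,y_n}$.

For any operator $R$ on $\HH$ there are orthonormal sequences with
$\liminf|\langle Rx'_n,y'_n\rangle|\ge\|R\|_e$. Apply this to
$R=\pi(tas)$, pass to a subsequence, and use Lemmas~\ref{l:below}
and~\ref{l:tas}. We obtain
\[
\sup_{L'\in\Lambda_m}|L'(a)|\ge c_\pi\|a\|\qquad(a\in A_m),
\]
where $c_\pi=c/(K\|\pi\|^2)$ is independent of $m$. The set $\Lambda_m$ is
invariant under unimodular scalars. By the Hahn--Banach theorem and finite
dimensionality, its convex hull contains the open ball of radius $c_\pi$ in
$A_m^*$.

By scaling, we may assume that $\|L\|=c_\pi/2$. Since $B$ is a $c_0$-sum,
we can choose $m$ so that $L\circ Q$ has norm less than $\eps/4$ on
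$B_{>m}$ and $C2^{-m}\|\pi\|<\eps/4$. Write the restriction of $L$ to $A_m$
as a convex combination $\sum_{l=1}^kp_lL_l$ with $L_l\in\Lambda_m$.

For $l=1,\dots,k$ in turn, select a pair $(x^l,y^l)$ far out in the
sequence which defines $L_l$, and put
\[
x=\sum_l\sqrt{p_l}\,x^l,\qquad y=\sum_l\sqrt{p_l}\,y^l .
\]
By weak convergence and Lemma~\ref{l:vanish}, the selections can be made so
that all of the following hold:
\begin{itemize}
\item $\omega_{x^l,y^l}$ is within $\eps/4$ of $L_l$ on $A_m$;
\item $\sum_{l\ne l'}\|\omega_{x^l,y^{l'}}\|<\eps/4$;
\item $\|\omega_{x,z}\|<\eps$ and $\|\omega_{z,y}\|<\eps$ for $z\in Z$;
\item $\|x\|,\|y\|\le33\|\pi\|$.
\end{itemize}
The functional $(L-\sum p_l\omega_{x^l,y^l})\circ Q$ has norm at most
$\eps/4$ on $B_m$. By \eqref{e:tail}, it has norm at most $\eps/2$ on
$B_{>m}$. Adding the cross terms, we get $\|L-\omega_{x,y}\|<\eps$.
\end{proof}

\begin{proposition}\label{p:solve}
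Let $\pi\colon A\to\BB(\HH)$ be a unital representation and let
$L_{ij}\in A^*$ for $1\le i,j\le k$. There are vectors $x_i,y_j\in\HH$ such
that $\omega_{x_i,y_j}=L_{ij}$ for all $i$ and $j$.
\end{proposition}

\begin{proof}
Suppose that $\rho>0$ and that vectors $x_i,y_j$ satisfy
$\|L_{ij}-\omega_{x_i,y_j}\|\le\rho$ for all $i,j$. Apply
Lemma~\ref{l:approx} to these $k^2$ differences one after another, with
$\eps=\rho/(4(k+1)^2)$. Each time, let $Z$ contain all the vectors
introduced so far. Call the resulting pairs $(x_{ij},y_{ij})$, and put
\[
x'_i=x_i+\sum_jx_{ij},\qquad y'_j=y_j+\sum_iy_{ij}.
\]
The expansion of $\omega_{x'_i,y'_j}$ has $(k+1)^2$ terms. Apart from
$\omega_{x_i,y_j}$ and $\omega_{x_{ij},y_{ij}}$, each has norm less than
$\eps$. Hence $\|L_{ij}-\omega_{x'_i,y'_j}\|\le\rho/4$, and each vector has
moved by at most $kC_\pi\rho^{1/2}$.

Start from zero vectors and repeat. The vectors converge in norm, and their
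limits solve the system.
\end{proof}

\begin{theorem}\label{t:main}
There is a separable, simple, unital operator algebra $A$ such that, for
every non-zero continuous representation $\pi$ of $A$ on a Hilbert space
and every $k$, $\lat\pi(A)$ contains an order isomorphic copy of the family
of subsets of $\{1,\dots,k\}$.

Thus $A$ has no non-zero nest representation and, in particular, no
topologically irreducible representation on Hilbert space. Its zero ideal
is maximal, primitive and meet irreducible, but is not n-primitive.
\end{theorem}

\begin{proof}
The assertions are unaffected by isomorphism, so we may use the algebra of
Theorem~\ref{t:constr}. It is simple by Lemma~\ref{l:below}. After
restricting to the range of $\pi(1)$, we may assume that $\pi$ is unital.

Choose $L\in A^*$ with $L(1)=1$. By Proposition~\ref{p:solve}, there are
vectors with $\omega_{x_i,y_i}=L$ and $\omega_{x_i,y_j}=0$ for $i\ne j$.
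For $G\subseteq\{1,\dots,k\}$, let $\MM_G$ be the closed span of
$\{\pi(a)x_i:a\in A,\ i\in G\}$. This is an invariant subspace. If
$j\in G$, then $x_j\in\MM_G$. If $j\notin G$, then $y_j\perp\MM_G$ while
$\langle x_j,y_j\rangle=1$, so $x_j\notin\MM_G$. Hence
$\MM_G\subseteq\MM_{G'}$ if and only if $G\subseteq G'$.
\end{proof}

\begin{remark}
When $\pi$ is unital, the theorem also applies to the compression of $\pi$
to $\MM'\ominus\MM$, for any invariant subspaces $\MM\subsetneq\MM'$. So no
non-trivial interval of $\lat\pi(A)$ is a chain. In particular, there is no
minimal non-zero invariant subspace and no maximal proper one.
\end{remark}

A singly generated unital operator algebra has a character, and therefore
an irreducible representation. The last result shows that this fails as
soon as there are two generators.

\begin{corollary}\label{c:two}
The algebra $A$ is generated, as a unital Banach algebra, by two elements.
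Consequently, there are Hilbert space operators $T_1,T_2$ with the
following property. Let $R_1,R_2$ act on a non-zero Hilbert space, and
suppose there is a constant $M$ such that
$\|p(R_1,R_2)\|\le M\|p(T_1,T_2)\|$ for every polynomial $p$ in two
non-commuting variables. Then $R_1$ and $R_2$ have two common closed
invariant subspaces, neither of which contains the other.
\end{corollary}

\begin{proof}
Regard $A$ as a unital subalgebra of some $\BB(\HH)$. The relative
commutant of $A_{m-1}$ in $A_m$ is a full matrix algebra, and together with
$A_{m-1}$ it generates $A_m$. It is itself generated by two diagonalizable
elements $g_m$ and $g'_m$, for instance the clock and shift matrices.

Choose $\mu_m>0$ decreasing so fast that, for each $m$, the element
$r_m=\mu_m^{-1}\sum_{l>m}\mu_lg_l$ has norm less than one third of the
least distance between distinct eigenvalues of $g_m$. Since $r_m$ commutes
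with $g_m$, the spectrum of $g_m+r_m$ lies in disjoint closed disks
centered at those eigenvalues. The holomorphic function which equals the
center near each disk sends $g_m+r_m$ to $g_m$. By Runge's theorem, $g_m$
is a limit of polynomials in $g_m+r_m$.

It follows by induction that the closed unital algebra generated by
$T_1=\sum\mu_mg_m$ contains every $g_m$. Construct $T_2$ from the $g'_m$ in
the same way. Then $T_1$ and $T_2$ generate $A$. A pair $R_1,R_2$ as in the
statement defines a unital representation of $A$, and
Theorem~\ref{t:main} applies.
\end{proof}

\end{document}
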